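# A short proof of the topological $L^2$-signature theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lück and Schick proved the $L^2$-index theorem for twisted signature operators on Lipschitz manifolds. They deduced that the signature of a closed topological manifold equals the $L^2$-signature of any normal covering. We derive their index theorem from one explicit bundle isomorphism and the stability of the index under bounded perturbations. A finite-matrix version of the same idea proves the signature theorem directly, without Lipschitz structures, bordism or elliptic operators.

## 1. Results and earlier proofs

Throughout, $M$ is a closed connected oriented manifold of dimension $n=2m$ with $m$ even, and $\overline M\to M$ is a normal covering with arbitrary deck group $\Gamma$. The main results of Lück and Schick [LS, Theorems 0.1 and 0.2] are the following.

**Theorem A.** *Let $M$ be Lipschitz. Let $D_V$ be Teleman's signature operator twisted by a Lipschitz bundle $V$, not necessarily flat, and let $\overline{D_V}$ be its lift to $\overline M$. Then*
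$$\operatorname{ind}_\Gamma\overline{D_V}=\operatorname{ind}D_V .$$

**Theorem B.** *If $M$ is a topological manifold, then $\operatorname{sign}^{(2)}(\overline M)=\operatorname{sign}(M)$.*

### Earlier proofs

- Atiyah [A] proved the smooth case using an almost local parametrix with trace-class remainders. Chatterji and Mislin [CM] reproved it by embedding $\Gamma$ in an acyclic group.
- Lück and Schick adapt Atiyah's argument to prove Theorem A. They need Hilsum's theorems on Schatten summability, on self-adjointness over complete Lipschitz manifolds, and on finite propagation speed [H1, H2]. They deduce Theorem B using Sullivan's existence theorem for Lipschitz structures.
- Weinberger observed (see [LS, §1]) that Theorem B also follows from Atiyah's theorem and the rational isomorphism between smooth and topological bordism. The deduction is short, but the isomorphism rests on Kirby–Siebenmann theory. Its extension to Theorem A is only suggested in [LS].
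- Kaad and Proietti [KP] proved a $KK$-theoretic $L^2$-index theorem for compact metrizable spaces, using an Alexander–Spanier Chern character and $\mathrm{II}_1$-factors. To obtain Theorem A from it, one must also construct the class of $D_V$ and identify a Kasparov product with the $L^2$-index.

### What is new

The theorems are those of [LS]. To my knowledge, the following proofs are new.

1. Section 2 proves Theorem A with no parametrix, trace-class estimate, wave equation, Chern character or $K$-homology. The only elliptic input is that $D_V$ is self-adjoint with compact resolvent on the compact base, which the appendix proves in a few lines. Section 2 alone replaces the argument of [LS].
2. Sections 3 and 4 are independent of Section 2 and remove Sullivan's theorem as well. They prove Theorem B from textbook algebraic topology and identities between $2\times2$ block matrices.

Both proofs rest on one observation. Let $L=\overline M\times_\Gamma\ell^2\Gamma$. Twisting by $L$ several times gives the same index as twisting once, because the diagonal $\Gamma\to\Gamma^k$ is injective. On the other hand, $1-L$ is nilpotent, because $L$ is locally trivial. An idempotent that is nilpotent vanishes.

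The two ingredients are classical. The first is Fell absorption, which appears in [AAS] as the idempotence of the class of the group trace. Naturality under injective homomorphisms is also central to [CM]. For the second we use the Clifford product formula of [ABS].

### Von Neumann dimension

A Hilbert $G$-module is a closed invariant subspace of some $H\otimes\ell^2G$, with $G$ acting by right translation. All operators and forms are $G$-equivariant. We use three basic properties of $\dim_G$ [L, §1.1].

- It is additive, and $\dim_G\ell^2G=1$.
- For a bounded map $t$, the sum $\dim_G\ker t+\dim_G\overline{\operatorname{im}t}$ is the dimension of the source.
- It is unchanged by induction along an injective homomorphism $G\to G'$.

## 2. Proof of Theorem A

Let $D$ be an odd self-adjoint operator on a graded Hilbert $G$-module $H=H^+\oplus H^-$. Write $P_\lambda(D)$ for its spectral projection for $[-\lambda,\lambda]$. Call $D$ *discrete* if every $P_\lambda(D)$ has image of finite $G$-dimension. In that case put
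$$\operatorname{ind}_GD=\dim_G(\ker D)^+-\dim_G(\ker D)^- .$$
The following lemma is standard.

**Lemma 1.** *If $D$ is discrete and $b$ is bounded, odd and self-adjoint, then $D+b$ is discrete and has the same index.*

*Proof.* On the image of $P_\lambda(D+b)$ we have $\|Ds\|\le(\lambda+\|b\|)\|s\|$. So $P_{\lambda+\|b\|}(D)$ is injective on that image, and $D+b$ is discrete.

Fix $\lambda>\|b\|$ and put $P=P_\lambda(D)$, $Q=1-P$. By the Neumann series, $D+QbQ$ has a bounded inverse $R$ on $QH$. For $x\in PH$ and $y\in QH$, the equation $(D+b)(x+y)=0$ is equivalent to
$$y=-RQbx,\qquad P(D+b-bRQb)x=0 .$$
Thus $D+b$ has the same index as a bounded odd self-adjoint operator on $PH$. By rank–nullity, this index is $\dim_GPH^+-\dim_GPH^-$. The same holds for $b=0$. ∎

Now let $D=D_V$, acting on the space $H$ of $V$-valued $L^2$-forms on $M$ with the signature grading. We use two foundational properties of $D$ (see [T] and the appendix).

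- **(D1)** $D$ is odd and self-adjoint, with compact resolvent.
- **(D2)** A Lipschitz function $\chi$ preserves the domain of $D$, and $[D,\chi]=\operatorname{cl}(d\chi)$ is pointwise Clifford multiplication by $d\chi$. In particular, this commutator is bounded and $D$ is local.

We take the connection on $V$ to be Hermitian. Another connection changes $D^+$ and its lift by bounded operators, which does not matter by Lemma 1.

Trivialize the covering over open sets $U_1,\dots,U_N$ that cover $M$. Choose real Lipschitz functions $\chi_i$, compactly supported in $U_i$, with $\sum\chi_i^2=1$.

A homomorphism $\Gamma\to G$ defines a flat bundle $\overline M\times_\Gamma\ell^2G$. Let $E$ be a finite sum of such bundles, with fibre $E_0$ and flat trivializations $t_i$ over $U_i$. Let $D_E$ be the operator on $V\otimes E$-valued $L^2$-forms that equals $D\otimes1$ in each trivialization. Its domain consists of the $s$ for which every $\chi_it_is$ lies in the domain of $D\otimes1$.

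**Lemma 2.** *$D_E$ is self-adjoint and discrete.*

*Proof.* By (D1), the operator $D_0=D\otimes1$ on $H\otimes E_0^N$ is self-adjoint and discrete. The map $Js=(\chi_it_is)_i$ is an isometry into this space, and
$$J^*D_0J=\sum_i\chi_iD_E\chi_i=D_E+\operatorname{cl}\Big(\sum_i\chi_i\,d\chi_i\Big)=D_E .$$
The projection $p=JJ^*$, the usual Mishchenko projection, has entries $\chi_i\chi_jt_it_j^{-1}$. Each entry is a finite sum of Lipschitz functions times constant operators. By (D2), $p$ preserves the domain of $D_0$ and $[D_0,p]$ is bounded. Hence
$$pD_0p+(1-p)D_0(1-p)$$
is a bounded self-adjoint perturbation of $D_0$. It is therefore self-adjoint, and discrete by Lemma 1. The isometry $J$ identifies $D_E$ with its first summand. ∎

For $E=L$, the operator $D_E$ is $\overline{D_V}$. There is no ambiguity about the domain: $J^*$ maps the core $\operatorname{dom}D\otimes_{\rm alg}(\mathbb C\Gamma)^N$ of $D_0$ to a core consisting of compactly supported forms on $\overline M$.

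**Proof of Theorem A.** Put $G=\Gamma^N$ and $L_0=M\times\ell^2\Gamma$, and consider
$$E=(L_0\oplus L)^{\otimes N}=\bigoplus_{I\subseteq\{1,\dots,N\}}E_I .$$
Here $E_I$ has the factor $L$ in the positions belonging to $I$, and $L_0$ elsewhere. It is the flat bundle of the homomorphism $\Gamma\to G$ that is the identity in the coordinates in $I$ and trivial in the others. This homomorphism is trivial for $I=\emptyset$ and injective otherwise. In the injective case, $D_{E_I}$ is induced from $\overline{D_V}$. Therefore
$$\operatorname{ind}_GD_{E_\emptyset}=\operatorname{ind}D_V,\qquad \operatorname{ind}_GD_{E_I}=\operatorname{ind}_\Gamma\overline{D_V}\quad(I\ne\emptyset).\tag{1}$$

Over $U_i$, let $w_i$ be the involution of $L_0\oplus L$ that exchanges the two summands using the trivialization of $L$. It anticommutes with $\varepsilon=\operatorname{diag}(1,-1)$. Put
$$\kappa_i=\varepsilon^{\otimes(i-1)}\otimes w_i\otimes1^{\otimes(N-i)},\qquad \kappa=\sum_i\chi_i\kappa_i .$$
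The $\kappa_i$ are flat, $G$-equivariant, self-adjoint involutions. For $i\neq j$, the operators $\kappa_i$ and $\kappa_j$ anticommute over $U_i\cap U_j$. Hence $\kappa^2=\sum\chi_i^2=1$.

Each $\kappa_i$ changes the parity of $|I|$. So $\kappa$ is a unitary isomorphism from $E_{\rm ev}=\bigoplus_{|I|\text{ even}}E_I$ to $E_{\rm odd}=\bigoplus_{|I|\text{ odd}}E_I$. It preserves the signature grading on forms. By (D2), it preserves the domain of $D_E$, and
$$[D_E,\kappa]=\sum_i\operatorname{cl}(d\chi_i)\,\kappa_i$$
is bounded. Thus $\kappa D_{E_{\rm odd}}\kappa$ is a bounded perturbation of $D_{E_{\rm ev}}$. Lemma 1 and (1) give
$$0=\sum_I(-1)^{|I|}\operatorname{ind}_GD_{E_I}=\operatorname{ind}D_V-\operatorname{ind}_\Gamma\overline{D_V}.\qquad∎$$

The case $V=\mathbb C$ is Theorem B for the analytic $L^2$-signature of a Lipschitz manifold. We now prove Theorem B directly for the homological $L^2$-signature, which is defined for every topological manifold.

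## 3. The same idea for finite matrices

A bounded Hermitian form $q$ on a finitely generated Hilbert $G$-module $H$ has a spectral decomposition $H=H_+\oplus H_-\oplus\operatorname{rad}q$. Its signature is $\sigma_G(q)=\dim_GH_+-\dim_GH_-$. A closed submodule $Y$ on which $q\le0$ meets $H_+$ trivially, so
$$\dim_GH_+\le\operatorname{codim}_GY.\tag{2}$$
A Hermitian matrix over $\mathbb CG$ defines such a form by left multiplication.

**Lemma 3 (Sylvester's law).** *If a bounded map $t:(H,q)\to(H',q')$ preserves the forms and $H'=tH+\operatorname{rad}q'$, then $\sigma_G(q)=\sigma_G(q')$.*

*Proof.* The map $t$ induces a bounded bijection $H/\operatorname{rad}q\to H'/\operatorname{rad}q'$. Apply (2) in both directions, to the forms and to their negatives. ∎

### Small matrices and their twists

Fix a metric on $M$. Choose compact sets $M_1,\dots,M_N$ covering $M$, and open sets $U_k\supset M_k$ over which the covering is trivial.

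From now on, matrices and chain complexes depend on a suppressed parameter $\nu\to\infty$, and **all assertions about them are meant for large $\nu$**. "Near" means within a distance that tends to $0$ as $\nu\to\infty$, uniformly in all indices. The number of steps in each construction will not depend on $\nu$.

We consider finite matrices over $\mathbb CG$ whose row and column indices $a$ are placed at points $x_a\in M$. A matrix $A$ is *small* if $A_{ab}\ne0$ only when $x_a$ is near $x_b$. No bound is imposed on its size or its entries. Sums, products and adjoints of small matrices are small.

Call a path *short* if its diameter is less than one third of a fixed Lebesgue number of $\{U_k\}$. Nearby points are joined by paths whose diameters tend to $0$. Any triangle of short paths lifts to a closed loop in $\overline M$.

Choose lifts $\bar x_a\in\overline M$. For $x_a$ near $x_b$, define $\gamma_{ab}\in\Gamma$ by requiring that a short path from $x_a$ to $x_b$ lift to a path from $\bar x_a$ to $\gamma_{ab}\bar x_b$. Then $\gamma_{aa}=1$ and $\gamma_{ab}\gamma_{bc}=\gamma_{ac}$. The *twist* of a small matrix $A$ is the matrix
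$$A^\Gamma_{ab}=A_{ab}\otimes\gamma_{ab}\in\mathbb C[G\times\Gamma].$$
Twisting preserves sums, products, adjoints and identity matrices. Changing the lifts conjugates $A^\Gamma$ by a diagonal unitary.

**Proposition 4.** *If $A$ is a small Hermitian matrix with a small inverse, then $\sigma_{G\times\Gamma}(A^\Gamma)=\sigma_G(A)$.*

*Proof.* Put $\delta(A)=\sigma_{G\times\Gamma}(A^\Gamma)-\sigma_G(A)$. This number is independent of the lifts and has three properties.

1. It is additive under direct sums, changes sign with $A$, vanishes on diagonal matrices, and is unchanged when $G$ is enlarged.
2. If $T$ and $T^{-1}$ are small, then $\delta(T^*AT)=\delta(A)$, by Lemma 3.
3. $\delta(A^\Gamma)=0$. Indeed, $(A^\Gamma)^\Gamma$ is the image of $A^\Gamma$ under the injective homomorphism $(g,\gamma)\mapsto(g,\gamma,\gamma)$.

We show how to remove all indices placed in one $M_k$ without changing $\delta$. Choose the lifts of the points in $U_k$ using a continuous section over $U_k$. Then the rows and columns of $A-A^\Gamma$ placed near $M_k$ vanish. Put
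$$T=\frac12\begin{pmatrix}1+A^{-1}&1-A^{-1}\\1-A^{-1}&1+A^{-1}\end{pmatrix}.$$
Its inverse is given by the same formula with $A$ in place of $A^{-1}$, and
$$T^*(A\oplus-A)T=1\oplus-1 .$$
Over $\mathbb C[G\times\Gamma]$, define
$$A'=T^*(A\oplus-A^\Gamma)T=(1\oplus-1)+T^*\big(0\oplus(A-A^\Gamma)\big)T .$$
This is a small Hermitian matrix with a small inverse, and $\delta(A')=\delta(A)$ by properties 1–3.

Since $T$ is small, the last term has zero rows and columns at all indices placed in $M_k$. These indices therefore split off a diagonal summand of $A'$, which we delete. The remaining matrix satisfies the hypotheses and has the same $\delta$. Its indices are placed only at those original points that lie outside $M_k$.

Do this for $k=1,\dots,N$. The final matrix is empty, so $\delta(A)=0$. ∎

## 4. Proof of Theorem B

We construct a matrix to which Proposition 4 applies, with signature $2\operatorname{sign}(M)$ and twisted signature $2\operatorname{sign}^{(2)}(\overline M)$. The use of local Poincaré duality in place of a triangulation comes from controlled topology; see [R, RW]. We need no results from that theory.

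### 4.1. Two signature formulas

The first formula is the $L^2$-version of one due to Ranicki and Sullivan [RS]. All modules here are finitely generated and all operators are bounded.

**Lemma 5.** *Let $\phi$ be self-adjoint on $H$, and let $d:H'\to H$. Then $A=\begin{pmatrix}\phi&d\\d^*&0\end{pmatrix}$ has the same signature as the form $\phi$ restricted to $Z=\ker d^*$.*

*Proof.* Let $a_+,a_-,a_0$ and $z_+,z_-,z_0$ be the dimensions of the positive, negative and null parts of the two forms. Put $\rho=\dim_GZ^\perp=\dim_GH'-\dim_G\ker d$.

On $Z\oplus H'$, the form of $A$ is $(x,y)\mapsto\langle x,\phi x\rangle$. So (2) gives $a_\pm\le z_\pm+\rho$.

If $A(x,y)=0$, then $x\in Z$ and $\phi x=-dy\perp Z$. Also, $x$ determines $y$ modulo $\ker d$. Hence $a_0\le z_0+\dim_G\ker d$.

The left sides of these three inequalities sum to $\dim_GH+\dim_GH'$, and so do the right sides. All three are therefore equalities. ∎

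**Lemma 6.** *Let $A,B$ be self-adjoint on $H$, with $ABA=A$ and $BAB=B$. Then*
$$F=\begin{pmatrix}A&1-AB\\1-BA&B\end{pmatrix}\quad\text{has inverse}\quad\begin{pmatrix}B&1-BA\\1-AB&A\end{pmatrix},$$
*and $\sigma_G(F)=2\sigma_G(A)$.*

*Proof.* The inverse is checked by multiplication. Use the idempotents $BA$ and $AB$ to split the first copy of $H$ as $BAH\oplus\ker A$ and the second as $ABH\oplus\ker B$. The three subspaces
$$BAH\oplus0,\qquad0\oplus ABH,\qquad\ker A\oplus\ker B$$
are mutually $F$-orthogonal. The first two contribute $\sigma_G(A)$ and $\sigma_G(B)$. The third contributes $0$, since $(x,y)\mapsto(x,-y)$ negates the form there. Finally, $\sigma_G(A)=\sigma_G(B)$ by Lemma 3 with $t=A$. ∎

### 4.2. The topological input

We use two textbook facts.

- A compact manifold is a retract of a finite simplicial complex [Ha, Appendix]. Fix such a complex $X$ and maps $M\xrightarrow{j}X\xrightarrow{r}M$ with $rj=\mathrm{id}$.
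- The diagonal has a Thom class in $H^n(M\times M,M\times M\setminus\Delta;\mathbb R)$ [S, §6.2]. For each $x\in M$, it evaluates to $1$ on $[M]\times x$ and, since $n$ is even, also on $x\times[M]$.

The simplicial cocycles $Z^m(X;r^*L)$ are the $\ell^2$-cocycles of the induced covering of $X$. They carry the Hermitian form
$$q(\alpha,\beta)=\langle\bar\alpha\cup\beta,\,j_*[M]\rangle ,$$
which depends only on $j^*[\alpha]$ and $j^*[\beta]$ in $H^m(M;L)$. For any triangulation of $X$,
$$\operatorname{sign}^{(2)}(\overline M)=\sigma_\Gamma(q).\tag{3}$$
Indeed, the definition [LS, §3.4] uses the same form on a finite complex $Y$ homotopy equivalent to $M$. A cellular approximation of $Y\to M\to X$ induces a bounded, form-preserving map on cocycles. This map is onto modulo coboundaries because $j^*r^*=1$, so Lemma 3 applies.

Let $K$ be the real chain complex of the $\nu$-th barycentric subdivision of $X$, with the vertices ordered. Place each simplex at the image under $r$ of its first vertex. Let $\mathcal S$ be the real singular chain complex of $M$, and let $f:K\to\mathcal S$ be induced by $r$. Choose a cycle $z\in K_n$ representing $j_*[M]$. Then $fz$ represents $[M]$.

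To *symmetrize* will mean to average under the flip $a\otimes b\mapsto(-1)^{|a||b|}b\otimes a$.

Symmetrizing the Alexander–Whitney diagonal of $z$ gives an $n$-cycle
$$\zeta=\sum\zeta_{ab}\,a\otimes b\in K\otimes K .$$
Here $\zeta_{ab}=0$ unless $a$ and $b$ are faces of a common simplex. Applying the augmentation to the first factor of $\zeta$ gives $z$.

Pull back a relative cocycle representing the Thom class along the cross product, and symmetrize it. This gives an $n$-cocycle $u$ on $\mathcal S\otimes\mathcal S$. It vanishes on pairs of simplices with disjoint images, and $u(fz\otimes x)=1$ for every point $x$.

### 4.3. Duality by small matrices

Let $C$ be a finite based chain complex containing $K$ as a based subcomplex, and suppose $f$ extends to a chain map $C\to\mathcal S$. Identify chains and cochains using the basis. For basis elements $a,b$ of degrees $k,n-k$, put
$$\phi_{ab}=s_k\,\zeta_{ab},\qquad\psi_{ba}=s_k\,u(fb\otimes fa),\qquad s_k=(-1)^{(k(k+1)+m)/2}.$$
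All other entries are zero, and $\zeta_{ab}=0$ outside $K$.

The signs satisfy $s_m=1$ and $s_{k-1}=s_{n-k}=(-1)^ks_k$. The symmetry and closedness of $\zeta$ and $u$ therefore read
$$\phi^*=\phi,\qquad\psi^*=\psi,\qquad d\phi=\phi d^*,\qquad d^*\psi=\psi d.\tag{4}$$
Thus $e=\phi\psi$ is a chain map. Explicitly,
$$ec=\sum_{a,b}\zeta_{ab}\,u(fb\otimes fc)\,a .$$
This formula shows that $ec$ does not change when $C$ is enlarged. It also shows that, for a vertex $c$, the augmentation of $ec$ is $u(fz\otimes fc)=1$.

Suppose that $fc$ is supported near $x_c$ for every basis element $c$. Then $\phi$, $\psi$ and $e$ are small, by the support properties of $\zeta$ and $u$.

**Lemma 7.** *One can choose $C$ and $f$ so that $d$ is small, each $fc$ is supported near $x_c$, and there are small maps $h:C_k\to C_{k+1}$, for $k\le m$, with*
$$dh+hd=1-\phi\psi\quad\text{on }C_k .\tag{5}$$

*Proof.* Start with $C=K$. For $k=0,\dots,m$ in turn, and for each basis element $c$ of $C_k$, adjoin a basis element $hc$ of degree $k+1$. Place it at $x_c$ and set
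$$d(hc)=c-ec-h(dc).$$
The right side is a cycle, by (5) in degree $k-1$. For $k=0$ it has augmentation zero. Its image under $f$ is thus a reduced singular cycle supported near $x_c$.

By compactness of $M$, this cycle lies in a coordinate ball around $x_c$ whose diameter tends to $0$ uniformly in $c$. Define $f(hc)$ to be a chain in that ball with this boundary. All the required properties persist. ∎

On $C_m\oplus C_{m+1}$, define the small Hermitian matrices
$$A=\begin{pmatrix}\phi&d\\d^*&0\end{pmatrix},\qquad B_0=\begin{pmatrix}\psi&h^*\\h&0\end{pmatrix}.$$
Put $w=\phi h^*-h\phi:C_{m+1}\to C_m$. By (4) and (5),
$$AB_0=\begin{pmatrix}1-hd&\phi h^*\\\psi d&d^*h^*\end{pmatrix},\qquad R:=AB_0A-A=\begin{pmatrix}wd^*&0\\0&0\end{pmatrix}.$$
The lower left entry of $R$ vanishes because $R$ is Hermitian. For the same reason $wd^*=dw^*$. Since $d^2=0$, it follows that $AB_0R=R$. The Hermitian matrix $B_1=2B_0-B_0AB_0$ therefore satisfies
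$$AB_1A=2(A+R)-AB_0(A+R)=A .$$
Then $B=B_1AB_1$ is small and Hermitian, with $ABA=A$ and $BAB=B$. The twists $A^\Gamma$ and $B^\Gamma$ satisfy the same relations.

The matrix $F$ of Lemma 6 is small and has a small inverse. Lemma 6 and Proposition 4, with $G$ trivial, give
$$2\sigma_\Gamma(A^\Gamma)=\sigma_\Gamma(F^\Gamma)=\sigma(F)=2\sigma(A).\tag{6}$$

### 4.4. Identifying the signatures

The lift $\bar x_a$ identifies the fibre $L_{x_a}$ with $\ell^2\Gamma$. Under these identifications, $\gamma_{ab}$ is parallel transport from $x_b$ to $x_a$ along a short path. Hence
$$Z=\ker(d^\Gamma)^*\subset\bigoplus_{|c|=m}L_{x_c}$$
is the module of $L$-valued $m$-cocycles on $C$. By Lemma 5, $\sigma_\Gamma(A^\Gamma)$ is the signature of $\phi^\Gamma$ on $Z$.

Restriction to $K$ is a bounded map $t:Z\to Z^m(X;r^*L)$. It preserves the forms, because the Alexander–Whitney formula gives
$$\langle\alpha,\phi^\Gamma\beta\rangle=\tfrac12\Big(q(t\alpha,t\beta)+\overline{q(t\beta,t\alpha)}\Big)=q(t\alpha,t\beta).$$

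The map $t$ is also onto modulo $\operatorname{rad}q$. Given $\alpha\in Z^m(X;r^*L)$, choose a singular cocycle $\omega$ representing $j^*[\alpha]\in H^m(M;L)$. Since $fc$ is supported near $x_c$, transport along short paths defines $\omega(fc)\in L_{x_c}$. The cochain $c\mapsto\omega(fc)$ lies in $Z$ because $f$ is a chain map. Its restriction to $K$ is $r^*\omega$. Finally, $j^*[\alpha-r^*\omega]=0$, so $\alpha-r^*\omega\in\operatorname{rad}q$.

Lemma 3 and (3) now give $\sigma_\Gamma(A^\Gamma)=\operatorname{sign}^{(2)}(\overline M)$. The same argument for the one-sheeted covering gives $\sigma(A)=\operatorname{sign}(M)$. Equation (6) proves Theorem B. ∎

**Remark.** For finite $\Gamma$, this is an elementary proof that the signature of a closed topological manifold is multiplicative under finite coverings, a theorem of Schafer [Sc]. Multiplicativity fails for general Poincaré complexes. The ingredient they lack is the class $u$ supported on the diagonal.

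## Appendix. The operator on the compact base

Property (D2) is the Leibniz rule. Oddness follows from the identity $d^*=-{*}d{*}$. Both belong to Teleman's construction of the operator [T]. The rest of (D1) is also known [T, H1], and we include a short proof.

Choose $V'$ with $V\oplus V'$ trivial. Then $D_V\oplus D_{V'}$ differs from a sum of copies of $d+d^*$ by a bounded self-adjoint operator, built from the connection forms [T, §§6–7]. So it suffices to treat $d+d^*$.

The distributional differential $d$ is closed and densely defined, and $d^2=0$. With respect to $\ker d\oplus(\ker d)^\perp$, the operator $d+d^*$ is off-diagonal, and its two entries are mutually adjoint closed operators. Hence it is self-adjoint.

For compactness of the resolvent, let $s_k\to0$ weakly in the graph norm. Then $s_k$, $ds_k$ and $d^*s_k$ are bounded and tend weakly to $0$ in $L^2$. We must show that $\|s_k\|\to0$.

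By a Lipschitz partition of unity, we may assume that the $s_k$ are supported in a fixed compact subset of a chart. Transplant them to a torus, extending the metric to a measurable metric comparable with the flat one.

Fourier series give a compact operator $\Theta=d^*_{\rm flat}\Delta_{\rm flat}^{-1}$, taken to be zero on constant forms, with
$$s=d\Theta s+\Theta ds+\Pi s\qquad(s\in\operatorname{dom}d).$$
Here $\Pi$ is the finite-rank flat projection onto the constant forms. Taking inner products in the measurable metric gives
$$\|s_k\|^2=\langle\Theta s_k,d^*s_k\rangle+\langle\Theta ds_k+\Pi s_k,\,s_k\rangle\longrightarrow0 .\qquad∎$$

## References

- [A] M. F. Atiyah, *Elliptic operators, discrete groups and von Neumann algebras*, Astérisque 32–33 (1976), 43–72.
- [AAS] P. Antonini, S. Azzali, G. Skandalis, *Bivariant K-theory with $\mathbb R/\mathbb Z$-coefficients and rho classes of unitary representations*, arXiv:1504.04495.
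- [ABS] M. F. Atiyah, R. Bott, A. Shapiro, *Clifford modules*, Topology 3, suppl. 1 (1964), 3–38.
- [CM] I. Chatterji, G. Mislin, *Atiyah's $L^2$-index theorem*, Enseign. Math. 49 (2003), 85–93; arXiv:1004.1350.
- [Ha] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
- [H1] M. Hilsum, *Signature operator on Lipschitz manifolds and unbounded Kasparov bimodules*, in: Operator Algebras and their Connections with Topology and Ergodic Theory, Springer, 1985, 254–288.
- [H2] M. Hilsum, *Fonctorialité en K-théorie bivariante pour les variétés lipschitziennes*, K-Theory 3 (1989), 401–440.
- [KP] J. Kaad, V. Proietti, *Index theory on the Miščenko bundle*, arXiv:1807.05757.
- [L] W. Lück, *$L^2$-Invariants: Theory and Applications to Geometry and K-Theory*, Springer, 2002.
- [LS] W. Lück, T. Schick, *Various $L^2$-signatures and a topological $L^2$-signature theorem*, arXiv:math/0209161.
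- [R] A. Ranicki, *Singularities, double points, controlled topology and chain duality*, Doc. Math. 4 (1999), 1–59.
- [RS] A. Ranicki, D. Sullivan, *A semi-local combinatorial formula for the signature of a $4k$-manifold*, J. Differential Geom. 11 (1976), 23–29.
- [RW] A. Ranicki, M. Weiss, *On the construction and topological invariance of the Pontryagin classes*, arXiv:0901.0819.
- [S] E. Spanier, *Algebraic Topology*, McGraw-Hill, 1966.
- [Sc] J. A. Schafer, *Topological Pontrjagin classes*, Comment. Math. Helv. 45 (1970), 315–332.
- [T] N. Teleman, *The index of signature operators on Lipschitz manifolds*, Publ. Math. IHÉS 58 (1983), 39–78.
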